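# Optimal bounds on flavour changing effects in $e^+e^-\to Hb\bar s,\ H\bar bs$ and $h^0\to bs$ in the MSSM

Claude

*Autonomous unpublished manuscript*

## Abstract

Upper bounds are derived for the bottom–strange couplings of the neutral MSSM Higgs bosons $H^x\equiv h^0,H^0,A^0$ and for the cross sections of $e^+e^-\to H^xb\bar s,\ H^x\bar bs$. The squark mass matrices and their phases are arbitrary. The squark–gluino loops act on the Yukawa matrix as a positive operator, up to a phase. For heavy SUSY particles this yields optimal bounds, valid to all orders in the flavour mixing and in the $\tan\beta$-enhanced corrections. For $\mu M_{\tilde g}>0$ they imply $BR(H^0,A^0\to bs)\le\Delta^2/(2+\Delta)^2$ at large $\tan\beta$, where $\Delta$ is the largest threshold correction the spectrum can induce. They also imply the sum rule $\Gamma(h^0\to bs)/\Gamma_{\rm SM}(h^0\to b\bar b)\le(\kappa_b-\kappa_t)(\kappa_\tau-\kappa_b)$, which contains no SUSY parameter. For finite masses the remainder is bounded explicitly. This bound excludes the mechanism, gluino loops with down-type trilinear couplings, that has been proposed as a source of $BR(h^0\to bs)\sim0.1\%$.

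## 1 Introduction

Flavour changing neutral currents are loop and GIM suppressed in the Standard Model (SM). A flavour changing Higgs signal at an $e^+e^-$ collider would therefore point to new physics. In the Minimal Supersymmetric Standard Model (MSSM), squark–gluino loops generate such signals when the quark and squark mass matrices are misaligned. These effects persist for heavy superpartners [2,3].

Hollik, Peñaranda and Vogt [1] studied
$$e^+e^-\to H^xb\bar s+H^x\bar bs \tag{1.1}$$
with a single left–left (LL) mixing parameter $\lambda$. Varying the parameters around a reference point, they found up to $10^{-4}$ pb for $H^0,A^0$ and $10^{-7}$ pb for $h^0$. They also observed numerically that the rates tend to constants for a large common SUSY scale.

The effective Higgs couplings are now known in resummed form for general flavour structure [4–6]. Their largest possible values, however, have been sought by parameter scans, and the scans disagree. For $BR(h^0\to bs)$, Ref. [7] finds $10^{-6}$ and Ref. [8] finds $10^{-4}$. The most recent analysis reaches $0.15\%$ [9], with a strong dependence on the down-type trilinear couplings [10], and is quoted in the ECFA study [11]. The difference matters, since the projected FCC-ee limit is $5.3\times10^{-5}$ [12]. An analytic upper limit has been given for the related decay $h^0\to\tau\mu$ [13].

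In this paper we replace the scans by inequalities that need no flavour data. We obtain:

1. the exact maxima of the non-decoupling gluino-induced rates over all LL and RR mixings, eqs. (5.3), (5.4) and (5.6);
2. a sum rule that limits $h^0\to bs$ by flavour conserving Higgs couplings, eq. (5.9), and an extension to chargino and neutralino loops, eq. (5.11);
3. a bound on the decoupling gluino terms with full momentum dependence, eq. (4.1), which we apply to the parameter ranges of [9,10].

Two ingredients are known: the resummed Lagrangian [4,6], and the cancellation of the leading trilinear term between vertex and self-energy diagrams [5,14]. The algebra in section 5 is that of the Bhatia–Davis and Kantorovich inequalities [15]. To our knowledge, the positivity that makes them applicable, and the results listed above, are new.

Section 2 fixes the notation, and section 3 treats the vertex and the resonant and non-resonant cross sections. Finite SUSY masses are discussed in section 4 and the non-decoupling limit in section 5. We conclude in section 6.

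## 2 Non-minimal squark mixing

We use $v_u^2+v_d^2=v^2=(174\ {\rm GeV})^2$, and work in the basis where the quark mass matrix $m$ is diagonal. The masses $m_d$ and $m_s$ are neglected. The down-squark mass matrix is
$$S=\begin{pmatrix}S_L&X\\X^\dagger&S_R\end{pmatrix},\qquad X=X_d+X_u,\qquad X_d=v_dT,\qquad X_u=-\mu v_uY. \tag{2.1}$$
Here $Y$ is the Yukawa matrix and $T$ the trilinear matrix. The blocks $S_{L,R}$ are the soft matrices $M^2_{Q,D}$ plus D- and F-terms. All are general $3\times3$ matrices, subject to $S>0$. The gluino mass $M$ is taken positive, and $\theta=\arg\mu$.

A neutral Higgs field $\phi$ rescales $v_{d,u}$ by $1+\kappa_{d,u}\,\phi/(\sqrt2v)$. With $r=\kappa_d-\kappa_u$:

| | $\kappa_d$ | $\kappa_u$ | $r\sin\beta\cos\beta$ |
|---|---|---|---|
| $h^0$ | $-\sin\alpha/\cos\beta$ | $\cos\alpha/\sin\beta$ | $-\cos(\beta-\alpha)$ |
| $H^0$ | $\cos\alpha/\cos\beta$ | $\sin\alpha/\sin\beta$ | $\sin(\beta-\alpha)$ |
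| $A^0$ | $i\tan\beta$ | $-i\cot\beta$ | $i$ |

The Higgs–squark vertex is $S'/(\sqrt2v)$. Its LR block is $X'=\kappa_dX_d+\kappa_uX_u$, and its block-diagonal part is called $Q'$. Put $\bar\kappa=\max(|\kappa_d|,|\kappa_u|)$. The D-terms contribute at most $0.86\,\bar\kappa m_Z^2$ to the operator norm of $Q'$, and the F-terms are of order $\bar\kappa m_b^2$. Hence $\|Q'\|_{\rm op}\le\bar\kappa m_Z^2$.

The angle $\alpha$ is a free input and may include loop corrections. At tree level, the CP-even mass matrix in the Higgs basis has an off-diagonal entry of modulus at most $m_Z^2\sin2\beta$ and a heavy entry of at least $m_A^2$. Since $m_h\le m_Z$ at this order,
$$|r_h|\le\frac{2m_Z^2}{m_A^2-m_Z^2}\qquad(m_A>m_Z). \tag{2.2}$$

For flavour matrices we write $\langle A,B\rangle={\rm tr}\,A^\dagger B$ and $\|A\|^2=\langle A,A\rangle$. We also define $|A|_{bs}^2=|A_{sb}|^2+|A_{bs}|^2\le\|A\|^2$.

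## 3 The loop-induced cross sections

As in [1], we consider squark–gluino loops. Charginos and neutralinos are added at the end of section 5. Loops without SUSY particles are not included.

### 3.1 The flavour changing vertex

Write the effective coupling as $-{\cal L}=\phi\,\bar d_L{\cal Y}d_R/(\sqrt2v)+{\rm h.c.}$ Summing over both charge states,
$$\frac{\Gamma(\phi\to bs)}{\Gamma_{\rm SM}(\phi\to b\bar b)}=\frac{|{\cal Y}|_{bs}^2}{m_b^2}. \tag{3.1}$$
Introduce
$$C=\frac{2\alpha_s}{3\pi},\qquad G=(t+S)^{-1},\qquad d\nu=\frac{CM\,t\,dt}{t+M^2}\quad(0<t<\infty).$$
The chirality flipping self-energy is $B=\int d\nu\,G_{LR}$. The vertex diagram at $q^2=m_\phi^2$ is the usual $C_0$ function. With Feynman parameters $a,b\ge0$, $a+b\le1$, it reads
$$\Lambda(q^2)=-CM\int_0^\infty\! d\tau\int\! da\,db\;e^{-\tau(1-a-b)M^2+\tau abq^2}\left[e^{-\tau aS}S'e^{-\tau bS}\right]_{LR}. \tag{3.2}$$
In particular $\Lambda(0)=-\int d\nu\,(GS'G)_{LR}$.

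The momentum term in the gluino propagator gives a further piece $\Lambda^m$. Up to a sign, it follows from (3.2) by replacing the prefactor $M$ by $am_b$ or $bm_b$, and the LR block by LL or RR. Corrections of relative order $m_b^2/m_{\tilde q}^2$ are dropped.

The self-energy on the strange leg is multiplied by the propagator $-1/m_b$ and the tree vertex $\kappa_dm_b$. The off-diagonal couplings are therefore
$${\cal Y}_{ij}=\Lambda_{ij}(q^2)-\kappa_dB_{ij}+\Lambda^m_{ij}. \tag{3.3}$$
At strict one-loop order $Y$ is diagonal inside the loops. After resummation (3.3) still holds, with $Y$ determined by $m=v_dY+B$, because then $v_dY_{ij}=-B_{ij}$ for $i\ne j$.

Let $\sigma={\rm diag}(1,-1)$ in LR space. The LR block of $[\sigma,G]=-G[\sigma,S]G$ is the exact identity
$$G_{LR}=-G_{LL}XG_{RR}+G_{LR}X^\dagger G_{LR}.$$
Define
$$\Pi(A)=\int d\nu\,G_{LL}AG_{RR},\qquad\Theta(A)=\int d\nu\,G_{LR}A^\dagger G_{LR}.$$
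Then $B=-\Pi(X)+\Theta(X)$, and $\Lambda(0)=-\Pi(X')-\Theta(X')-\int d\nu\,(GQ'G)_{LR}$. The term $\Pi(X_d)$ cancels in (3.3), leaving
$${\cal Y}_{ij}=r\,\Pi(X_u)_{ij}+\rho_{ij}, \tag{3.4}$$
$$\rho=-\Theta(X')-\kappa_d\Theta(X)-\int d\nu\,(GQ'G)_{LR}+\Lambda(q^2)-\Lambda(0)+\Lambda^m. \tag{3.5}$$

The blocks $G_{LL}$ and $G_{RR}$ are positive matrices. Hence $\Pi$ is self-adjoint on the space of flavour matrices, and
$$\langle A,\Pi(A)\rangle=\int d\nu\,\big\|G_{LL}^{1/2}A\,G_{RR}^{1/2}\big\|^2\ge0. \tag{3.6}$$
This holds for any squark mixing.

### 3.2 Resonant contributions

Above the pair threshold, and for narrow widths, the $A^0$ resonance contributes $\sigma(H^xA^0)\,BR(A^0\to bs)$ to (1.1). The $H^0$ resonance contributes in the same way to $A^0bs$. The pair cross section is [16]
$$\sigma(H^xA^0)=c_x^2\,\frac{G_F^2m_Z^4\,[1+(1-4s_W^2)^2]}{96\pi s}\,\frac{(2|\vec p\,|/\sqrt s)^3}{(1-m_Z^2/s)^2},$$
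where $\vec p$ is the Higgs momentum in the centre-of-mass frame, $c_h=\cos(\beta-\alpha)$ and $c_H=\sin(\beta-\alpha)$.

For $m_H\simeq m_A\gg m_Z$ the maxima lie at $s=10m_A^2$ for $H^0$ and $s=4m_A^2$ for $h^0$. At every energy, therefore,
$$\sigma(H^0A^0)\le0.57\ {\rm fb}\left(\frac{\rm TeV}{m_A}\right)^2,\qquad\sigma(h^0A^0)\le1.3\ {\rm fb}\ c_h^2\left(\frac{\rm TeV}{m_A}\right)^2. \tag{3.7}$$

### 3.3 Non-resonant contributions

For a heavy SUSY scale $M_S$, flavour changing gauge vertices and box diagrams correspond to dimension-six operators and vanish as $M_S^{-2}$. So does $\rho$, as shown in section 4.

What remains is Higgs radiation from the quark lines and exchange of a second Higgs boson. Each such diagram contains exactly one flavour changing vertex. By (3.4), this vertex has the form $r_\phi{\cal Z}_{ij}$, with the same matrix ${\cal Z}$ for all three Higgs bosons.

The $b$ and $s$ quarks have equal gauge charges, and the two chirality structures do not interfere for massless quarks. The full cross section therefore factorizes:
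$$\sigma(e^+e^-\to H^xbs)=\frac{|{\cal Z}|_{bs}^2}{m_b^2}\,\sigma_0^x(s). \tag{3.8}$$
Here $\sigma_0^x$ is the tree-level cross section for $H^xb\bar b$ [17], evaluated with couplings $r_\phi m_b$ and without the $Z\to b\bar b$ diagram. It includes the interference of resonant and non-resonant terms, and depends on the SUSY spectrum only through the Higgs masses, mixing and widths.

## 4 Dependence on the MSSM parameters

Let $m_L^2,m_R^2>0$ be lower bounds on the eigenvalues of $S_L-q^2/4$ and $S_R-q^2/4$. Define
$$\Sigma=m_L+m_R,\qquad x_{u,d}=\|X_{u,d}\|,\qquad x=x_u+x_d,\qquad\epsilon=\frac{x^2}{m_L^2m_R^2}.$$

*For $\epsilon<1$, any flavour structure and any gluino mass, one has $|\rho|_{bs}\le\bar\kappa\hat\rho(x)$, where*
$$\hat\rho=\frac{\alpha_sx}{6m_Lm_R\Sigma}\left[\frac{2x^2/\Sigma^2+m_Z^2}{(1-\epsilon)^2}+\frac{q^2}{4(1-\epsilon)^6}\right]+Cm_b\,\frac{\epsilon+\frac12m_Z^2(m_L^{-2}+m_R^{-2})}{1-\epsilon}. \tag{4.1}$$
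*In addition,*
$$\|\Pi\|_{\rm op}\le\frac{\alpha_s}{3\Sigma(1-\epsilon)^2}. \tag{4.2}$$

**Derivation.** Consider the one-flavour matrices
$$\hat S=\begin{pmatrix}m_L^2&-x\\-x&m_R^2\end{pmatrix},\qquad\hat S'=\bar\kappa\begin{pmatrix}m_Z^2&x\\x&m_Z^2\end{pmatrix},$$
$$\hat G=(t+\hat S)^{-1}=\frac1{1-e}\begin{pmatrix}p_L&xp_Lp_R\\xp_Lp_R&p_R\end{pmatrix},$$
where $p_{L,R}=1/(t+m_{L,R}^2)$ and $e=x^2p_Lp_R\le\epsilon$.

Expand in powers of $X$. Term by term, the blocks of $G$ are bounded by the entries of $\hat G$, and those of $e^{-\tau(S-q^2/4)}$ by the entries of $e^{-\tau\hat S}$. For diagonal blocks we use the operator norm. Every LR term contains a factor $X$ or $X'$, so it is bounded in the norm $\|\cdot\|$.

Since $M/(t+M^2)\le1/(2\sqrt t)$, we have $d\nu\le\alpha_s\sqrt t\,dt/(3\pi)$. The required integrals are
$$\int\!\sqrt t\,p_Lp_R\,dt=\frac\pi\Sigma,\qquad\int\!\sqrt t\,p_Lp_R(p_L+p_R)\,dt=\frac\pi{2m_Lm_R\Sigma},\qquad\int\!\sqrt t\,p_L^2p_R^2\,dt=\frac\pi{2m_Lm_R\Sigma^3}.$$
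The first gives (4.2). The terms in (3.5) are treated as follows.

(a) The two $\Theta$ terms have an integrand of at most $2\bar\kappa x^3p_L^2p_R^2/(1-e)^2$. This gives the $x^2/\Sigma^2$ term.

(b) Since $ab\le(a+b)/4$, the factor $e^{\tau abq^2}$ in (3.2) is absorbed by the shift $S\to S-q^2/4$. The whole $Q'$ part of $\Lambda(q^2)$ thus has an integrand of at most
$$\bar\kappa m_Z^2(\hat G^2)_{LR}=\bar\kappa m_Z^2\,\frac{xp_Lp_R(p_L+p_R)}{(1-e)^2}.$$
This gives the $m_Z^2$ term.

(c) For the $X'$ part of $\Lambda(q^2)-\Lambda(0)$ we use
$$0\le e^{\tau abq^2}-1\le\tfrac14\tau(a+b)q^2\,e^{\tau(a+b)q^2/4}.$$
The factor $\tau(a+b)$ differentiates with respect to a common shift of the squared squark masses. It acts as $-\partial_t$ on the one-flavour integrand $\bar\kappa xp_Lp_R(1+e)/(1-e)^2$, with the result
$$\bar\kappa xp_Lp_R(p_L+p_R)\,\frac{1+3e}{(1-e)^3}.$$
With $1+3e\le(1-e)^{-3}$, this gives the $q^2$ term.

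(d) In $\Lambda^m$, the diagonal entries of $e^{-\tau a\hat S}\hat S'e^{-\tau b\hat S}$ are symmetric in $a$ and $b$. The weight $a$ or $b$ may therefore be replaced by $(a+b)/2\le1/2$. Using $t/(t+M^2)\le1$,
$$|\Lambda^m|_{bs}\le\tfrac12Cm_b\int dt\,{\rm tr}(\hat G\hat S'\hat G)=\tfrac12Cm_b\,{\rm tr}(\hat S'\hat S^{-1}).$$
This is the last term of (4.1), and completes the derivation.

All these estimates hold separately for each monomial in $X_u$ and $X_d$. At fixed $Y$ and $\alpha$, the terms that contain $T$ therefore obey
$$|{\cal Y}(T)-{\cal Y}(0)|_{bs}\le x_d\left[\bar\kappa\,\frac{d\hat\rho}{dx}+|r|\,x_u\,\frac{\alpha_s}{3\Sigma}\,\frac{d}{dx}\frac1{(1-\epsilon)^2}\right]. \tag{4.3}$$

By (3.6), the operator $\Pi-\frac12\|\Pi\|_{\rm op}$ has norm at most $\frac12\|\Pi\|_{\rm op}$. For diagonal $Y$, the subtraction does not affect the off-diagonal entries of $\Pi(X_u)$. Hence
$$|{\cal Y}|_{bs}\le\frac{|r|\,\alpha_sx_u}{6\Sigma(1-\epsilon)^2}+\bar\kappa\hat\rho(x). \tag{4.4}$$

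We now apply these results to the one-loop scan of [9,10]. Its ranges are $\tan\beta\ge10$, $m_A\ge1.35$ TeV, $\mu\le2.5$ TeV and $\|T\|\le\sqrt{34}$ TeV, and the eigenvalues of $M_Q^2$ exceed $5.25\ {\rm TeV}^2$. We add three assumptions:

- all down squarks are heavier than 1 TeV;
- $\|Y\|\le1.1$, the tree-level value at the end point $\tan\beta=80$;
- $v_d\|Y\|\le3$ GeV, which allows a threshold correction to $m_b$ down to $-20\%$.

We may then take $m_L=2.28$ TeV and $m_R=0.99$ TeV. We use $\alpha_s=0.09$, $m_b=2.4$ GeV and $q^2/4\le0.0042\ {\rm TeV}^2$. With $u=|\mu|\,\|Y\|\le2.75$ and masses in TeV,
$$x_u\le0.174\,u,\qquad x_d\le\min(0.101,\ 0.044/u),\qquad x\le0.5.$$
In this range (4.1) gives
$$\hat\rho\le(421x^3+10x^2+31x+0.3)\ {\rm MeV},\qquad d\hat\rho/dx\le(1350x^2+21x+42)\ {\rm MeV}.$$

Allow any mixing angle with $|r_h|\le0.1$, so that $\bar\kappa\le1.1$. The right-hand side of (4.3) is then at most $x_d(2330x^2+24x+47)$ MeV. This expression increases up to $u=0.436$ and is convex in $u$ beyond that point. Its values at $u=0.436$ and $u=2.75$ are 12.5 and 10.1 MeV. Throughout the range, therefore,
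$$|{\cal Y}^h(T)-{\cal Y}^h(0)|_{bs}\le13\ {\rm MeV}. \tag{4.5}$$

For an SM-like total width, $BR(h^0\to bs)=0.58\,|{\cal Y}^h|^2_{bs}/m_b^2$. A branching ratio of $0.1\%$ needs an amplitude of 100 MeV. The amplitude (4.5) on its own corresponds to less than $2\times10^{-5}$.

With the tree-level angle, (2.2) gives $|r_h|\le0.0092$. Eq. (4.4) then bounds the entire gluino contribution:

| $u$ at most | amplitude at most | $BR(h^0\to bs)$ at most |
|---|---|---|
| 1 TeV | 21 MeV | $5\times10^{-5}$ |
| 2 TeV | 52 MeV | $3\times10^{-4}$ |
| 2.75 TeV | 93 MeV | $9\times10^{-4}$ |

Under our assumptions, gluino loops cannot produce the dependence on $T$ reported in [9,10]. Chargino loops do not contain $T$ at this order, and neutralino loops are described in [9] as unimportant. We have not bounded either of them at finite masses, so the table is not a limit on the complete one-loop rate.

The term that cancels in (3.4) has just the reported size. For $T_{sb}=3$ TeV, $\tan\beta=20$ and common masses of 2.5 TeV, $\Pi(X_d)_{sb}=\alpha_sv_dT_{sb}/(3\pi M)\simeq100$ MeV. We cannot tell whether an incomplete cancellation explains the discrepancy.

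## 5 Non-decoupling behaviour of heavy SUSY particles

Scale all SUSY mass parameters with $M_S$ at fixed $m_A$. Then $x\propto M_S$, and (4.1) shows that $\rho=O(M_S^{-2})$. Likewise $\Theta\to0$, while $\Pi(X_u)$ has a finite limit. This proves the non-decoupling of the vertex seen in [1] for every flavour structure, and gives the rate of convergence.

Put ${\cal Z}=v_dY-\Pi(X_d)$ and ${\cal E}=\mu\tan\beta\,\Pi$. The relation $m=v_dY+B$ becomes
$$m=(1+{\cal E}){\cal Z}+{\cal E}\,\Pi(X_d)+\Theta(X).$$
The middle term is of order $\alpha_s^2$. For $T=O(YM_S)$ it is comparable to the ordinary two-loop corrections, and we omit it with them. The resummed couplings are then [4,6]
$$m=(1+{\cal E}){\cal Z},\qquad{\cal Y}=\kappa_um+r{\cal Z}. \tag{5.1}$$
For larger $T$ or finite masses, and $\cos\theta\ge0$, the omitted terms change $|{\cal Y}|_{bs}$ by at most
$$|r|\min(1,\|{\cal E}\|_{\rm op})\,\|\Pi(X_d)-\Theta(X)\|+\bar\kappa\hat\rho .$$
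This follows by inserting $v_dY=(1+{\cal E})^{-1}[m+\Pi(X_d)-\Theta(X)]$ in (3.4).

By (3.6), ${\cal E}=e^{i\theta}N$ with $N\ge0$. In the heavy limit the nine eigenvalues of $N$ are
$$\Delta_{ab}=C|\mu|M\tan\beta\int_0^\infty\frac{t\,dt}{(t+M^2)(t+m_{Q_a}^2)(t+m_{D_b}^2)}. \tag{5.2}$$
These are the usual threshold corrections, one for each pair of squark mass eigenvalues. Let them lie in $[\Delta_-,\Delta_+]$, and define
$$z_\pm=1+e^{i\theta}\Delta_\pm,\qquad K_\pm=\kappa_u+r/z_\pm .$$
Thus $K_\pm$ are the flavour conserving couplings that $\Delta_\pm$ would produce. Finally, define $\kappa_b={\cal Y}_{bb}/m_b$ and $R=\|{\cal Y}-\kappa_bm\|^2/m_b^2$. The quantity $R$ counts all down-quark channels other than $b\bar b$, so it bounds the ratio (3.1).

*Suppose ${\rm Re}\,z_+^*z_->0$. This always holds for $\cos\theta\ge0$, and it holds for $\theta=\pi$ if $\Delta_+<1$. Then, for each neutral Higgs boson and all LL and RR mixings,*
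$$R\le{\rm Re}\left[(\kappa_b-K_+)^*(K_--\kappa_b)\right]\le\tfrac14|K_+-K_-|^2. \tag{5.3}$$
*If also ${\rm Re}\,K_+^*K_->0$, then*
$$BR(H^x\to bs)\le\frac{R}{R+|\kappa_b|^2}\le\left|\frac{K_+-K_-}{K_++K_-}\right|^2. \tag{5.4}$$
*Both inequalities in (5.3) are attained. For real $\mu$, so is the second inequality in (5.4).*

**Derivation.** Write ${\cal Z}=km+{\cal Z}_\perp$, with ${\cal Z}_\perp$ orthogonal to $m$, and put $F=\|{\cal Z}_\perp\|/m_b$. Then $\kappa_b=\kappa_u+rk$ and $R=|r|^2F^2$. From (5.1),
$$\langle z_+{\cal Z}-m,\ m-z_-{\cal Z}\rangle=\langle{\cal Z},(\Delta_+-N)(N-\Delta_-){\cal Z}\rangle\equiv w\,m_b^2\ge0.$$
Expanding the left-hand side and dividing by $z_+^*z_-m_b^2$ gives
$$(k-1/z_+)^*(1/z_--k)-F^2=\frac{w}{z_+^*z_-}. \tag{5.5}$$
The right-hand side has a non-negative real part. Multiplication by $|r|^2$ gives the first inequality in (5.3). The second follows from $4\,{\rm Re}\,a^*b\le|a+b|^2$.

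With $n^2=R+|\kappa_b|^2$, the first inequality implies
$$2n\sqrt{{\rm Re}\,K_+^*K_-}\le n^2+{\rm Re}\,K_+^*K_-\le|\kappa_b|\,|K_++K_-|.$$
Squaring and inserting the result in $1-|\kappa_b|^2/n^2$ gives (5.4).

For equality, take $M_D^2\propto1$. Let the 2–3 block of $M_Q^2$ have mixing angle $\psi$, with eigenvalues corresponding to $\Delta_\pm$. Only the $bb$ and $sb$ entries of ${\cal Z}$ are then non-zero, and
$$\kappa_b=K_+\cos^2\psi+K_-\sin^2\psi,\qquad R=|K_+-K_-|^2\sin^2\psi\cos^2\psi.$$
This saturates the first inequality in (5.3) for every $\psi$, and the second for $\psi=\pi/4$. For real $\mu$ it saturates the second inequality in (5.4) at $\tan^2\psi=K_+/K_-$. This completes the derivation.

Hence no combination of LL and RR mixing, three generations and flavour phases can exceed two-generation LL mixing with the same $\Delta_\pm$.

**Cross sections.** The same argument bounds $F$. Together with (3.8) it gives the optimal bound on the full cross section, for given Higgs widths:
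$$\sigma(e^+e^-\to H^xbs)\le\frac{(\Delta_+-\Delta_-)^2}{4|z_+z_-|^2}\,\sigma_0^x(s). \tag{5.6}$$

The scenario of [1] has $\psi=\pi/4$. If $\lambda$ is defined in the physical quark basis, it saturates (5.6). Its limit for a common SUSY scale is therefore given in closed form by
$$\Delta_\pm=C\tan\beta\;f(1\mp\lambda),\qquad f(y)=\frac{1-y+y\ln y}{(1-y)^2}.$$
As a check, the default point of [1] with $\alpha_s=0.1$ gives $\Delta_+\simeq1.03$ and $\Delta_-\simeq0.72$ in (5.2). Then $\Gamma(A^0\to bs)/\Gamma(A^0\to b\bar b)\simeq7\times10^{-3}$, consistent with the order $10^{-2}$ found there.

For $\mu>0$ we may always take $\Delta_-=0$ and $\Delta_+=\Delta$. By (4.2), $\Delta\le\alpha_s\mu\tan\beta/(6\tilde m)$, where $\tilde m$ is the lightest squark mass. At large $\tan\beta$ the heavy Higgs bosons have $K_\pm\simeq r/z_\pm$, so (5.4) and (3.7) give
$$BR(H^0,A^0\to bs)\le\left(\frac\Delta{2+\Delta}\right)^2,\qquad\sigma_{\rm res}(H^0bs)\le0.57\ {\rm fb}\left(\frac{\rm TeV}{m_A}\right)^2\left(\frac\Delta{2+\Delta}\right)^2. \tag{5.7}$$
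For $h^0bs$, replace $0.57$ by $1.3\,c_h^2$.

For $\Delta=1$ and $m_A=250$ GeV the ceiling is $10^{-3}$ pb, ten times the value found in [1]. It is approached, up to the branching ratio into down-type quarks, when one left-handed squark is much heavier than the other. Flavour data can only lower these maxima.

**A sum rule for $h^0$.** Take the scalar product of $m=(1+{\cal E}){\cal Z}$ with ${\cal Z}$. For any linear ${\cal E}$,
$$k^*=|k|^2+F^2+\langle{\cal Z},{\cal E}{\cal Z}\rangle/m_b^2. \tag{5.8}$$
For gluino loops the last term is $e^{i\theta}$ times a non-negative number. At this order $\kappa_u=\kappa_t$ and $\kappa_d=\kappa_\tau$, the top and tau couplings of $h^0$ in SM units. Put $P=(\kappa_b-\kappa_t)^*(\kappa_\tau-\kappa_b)=|r|^2(k^*-|k|^2)$. For $\cos\theta\ge0$ we obtain
$$\boxed{\ \frac{\Gamma(h^0\to bs)}{\Gamma_{\rm SM}(h^0\to b\bar b)}\le{\rm Re}\left[(\kappa_b-\kappa_t)^*(\kappa_\tau-\kappa_b)\right]\le\frac{|\kappa_\tau-\kappa_t|^2}4\ } \tag{5.9}$$

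This relation contains no SUSY parameter. It is the limit of (5.3) for $\Delta_-\to0$ and $\Delta_+\to\infty$, so it cannot be improved without information on the spectrum. For complex $\mu$, the imaginary part of (5.8) fixes the unknown term and yields the equality $R={\rm Re}\,P-\cot\theta\;{\rm Im}\,P$.

**Electroweak loops.** In the heavy limit, charginos and neutralinos add to ${\cal E}$ a linear operator ${\cal E}_{\rm ew}$ [6]. Let $G_{Q,U,D}=(t+M^2_{Q,U,D})^{-1}$. Up to phases and a common factor $\tan\beta/(16\pi^2)$, the terms of ${\cal E}_{\rm ew}{\cal Z}$ are
$$\frac32g_2^2\mu M_2\!\int\!\frac{t\,dt\;G_Q{\cal Z}}{(t+|M_2|^2)(t+|\mu|^2)},\qquad\frac{g_1^2}9\mu M_1\!\int\!\frac{t\,dt\;G_Q{\cal Z}G_D}{t+|M_1|^2},\qquad\mu\!\int\!\frac{t\,dt\;Y_UG_UT_U^\dagger G_Q{\cal Z}}{t+|\mu|^2},$$
and two bino–higgsino terms of the first type, with coefficients $g_1^2/6$ and $g_1^2/3$.

For the first type we use $t\|G\|_{\rm op}\le1$ and $(t+a^2)(t+b^2)\ge(t+ab)^2$. For the others we use $a/(t+a^2)\le1/(2\sqrt t)$. This gives
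$$\|{\cal E}_{\rm ew}\|_{\rm op}\le\delta\equiv\frac{\tan\beta}{16\pi^2}\left[\frac{3g_2^2+g_1^2}2+\frac\pi{4\tilde m}\left(y_t\|T_U\|_{\rm op}+\frac{g_1^2|\mu|}9\right)\right]. \tag{5.10}$$

For $\cos\theta\ge0$ and $\delta<1$, eq. (5.8) implies $(1-\delta)(|k|^2+F^2)\le{\rm Re}\,k$. Maximizing over $k$ gives $F\le1/[2(1-\delta)]$. With all SUSY loops included, and an SM-like total width,
$$BR(h^0\to bs)\le\frac{0.145\,|r_h|^2}{(1-\delta)^2}. \tag{5.11}$$

A rate at the FCC-ee limit [12] thus requires $|r_h|\ge0.019\,(1-\delta)$, and a rate of $0.15\%$ requires $|r_h|\ge0.10\,(1-\delta)$.

As an example, take $\tan\beta\le30$ and $\|T_U\|_{\rm op},|\mu|\le2\tilde m$. With $g_2^2=0.41$, $g_1^2=0.13$ and $y_t=0.9$, one has $\delta\le0.41$. For $m_A\ge1.35$ TeV and the tree-level angle, (5.11) gives $BR(h^0\to bs)<3.6\times10^{-5}$ for any squark mixing. Loop corrections to $\alpha$ change this number through $r_h$, but leave (5.11) intact.

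## 6 Conclusions

We have determined the largest non-decoupling effects that squark–gluino loops can induce in $e^+e^-\to H^xb\bar s,\ H^x\bar bs$ and in $H^x\to bs$. The bounds hold for arbitrary squark mixing, include the $\tan\beta$ resummation, and are attained by two-generation LL mixing.

For the light Higgs boson, the flavour changing width is limited by a product of deviations in the flavour conserving couplings. A Higgs factory can test this sum rule without observing any SUSY particle. Electroweak loops weaken the resulting ceiling by at most a known factor.

At finite masses, the gluino remainder is bounded by (4.1). In the ranges of the latest scans, and under the assumptions of section 4, the down-type trilinear couplings change the gluino amplitude for $h^0\to bs$ by at most 13 MeV. A branching ratio of $0.1\%$ needs 100 MeV. A comparable finite-mass bound on the chargino and neutralino loops remains to be derived.
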